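\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fwd}{\mathrm{fwd}}
\newcommand{\opn}{\mathrm{open}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Products of two conjugacy classes of injections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an injective endomap $f$ of a countably infinite set $\Omega$, let $\lambda(f)$ be the supremum of the integers $n$ such that infinitely many points lie in cycles of $f$ of size at least $n$. Suppose that injections $f,g,h$ satisfy $1/\lambda(f)+1/\lambda(g)+1/\lambda(h)\le 1$, and that the three values are not $1,\infty,\infty$ or $2,2,\infty$ in some order. We show that $h=afa^{-1}bgb^{-1}$ for some permutations $a,b$ if and only if $|\Omega\setminus\Omega f|+|\Omega\setminus\Omega g|=|\Omega\setminus\Omega h|$. This extends theorems of Droste and Mesyan, which require infinite cycles, and it fails for every other triple of values of $\lambda$. In the remaining cases we reduce the problem to finite symmetric groups. We also give the exact additional conditions needed when $\Omega$ is uncountable.
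\end{abstract}

\section{Introduction}

Write $\Inj(\Omega)$ for the monoid of injective endomaps of an infinite set $\Omega$, and $\Sym(\Omega)$ for its group of units. We ask for which $f,g,h\in\Inj(\Omega)$ the equation
\begin{equation}\label{eq}
h=afa^{-1}bgb^{-1}
\end{equation}
can be solved with $a,b\in\Sym(\Omega)$. If $d(f)$ denotes the number of points outside the image of $f$, then a necessary condition is
\begin{equation}\label{bal}
d(f)+d(g)=d(h).
\end{equation}

For countable $\Omega$, Mesyan \cite[Theorem 9]{Me1} proved that (\ref{bal}) is sufficient when each of the three maps has an infinite cycle. For permutations, Droste had shown that (\ref{eq}) is solvable when $f$ and $g$ have infinite cycles and $h$ has infinite support (see \cite{D1} and \cite[Theorem 11]{Me1}). Other results on permutations treat products of two classes of involutions \cite{Mo1} and squares of classes \cite{D2,D3,Mo4}. For uncountable $\Omega$, Moran \cite{Mo2,Mo3} determined the products of classes modulo the permutations that move fewer than $|\Omega|$ points. Later work on injections describes the normal subsemigroups of $\Inj(\Omega)$ \cite{Me2,DG}, and factorizations into maps with infinitely many infinite cycles \cite{D4}.

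We show that infinite cycles are not needed. What matters is the eventual cycle length $\lambda$ defined in the abstract. Theorem~\ref{main} finds exactly the values of $(\lambda(f),\lambda(g),\lambda(h))$ for which (\ref{bal}) is always sufficient on a countable set. For example, it is sufficient if $f$ has infinite support, $g$ has infinitely many cycles of length at least $3$, and $h$ has infinitely many of length at least $6$. It is also sufficient whenever $f$ and $g$ have infinite support and $h$ is not surjective.

Theorem~\ref{rest} treats all other values of $\lambda$, and Theorem~\ref{unc} treats all uncountable sets. Together, the three theorems reduce the question for arbitrary $f,g,h$ to the same question in finite symmetric groups. That finite question is essentially the Hurwitz existence problem for three branch points (see \cite{EKS}, and \cite{AK} for recent work), and we do not solve it. Some such remainder is to be expected: we show that deciding (\ref{eq}) is NP-hard even for non-surjective $h$.

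\section{Conjugation basics}

Maps act on the right. In this section $\Omega$ is any nonempty set, and throughout ``countable'' includes finite. The \emph{support} of a map is the set of points that it moves.

A \emph{cycle} of $f\in\Inj(\Omega)$ is a class of the equivalence relation generated by the pairs $(\alpha,\alpha f)$. A cycle with $n<\infty$ elements has \emph{type} $n$. On an infinite cycle, $f$ acts like $i\mapsto i+1$ on either $\Z$ or $\N$. The cycle is accordingly called \emph{open} or \emph{forward}, and has type $\opn$ or $\fwd$. Let $\C_t(f)$ be the number of cycles of type $t$, and write $f\sim f'$ if $\C_t(f)=\C_t(f')$ for all $t$. We use the following facts from \cite[Proposition 3, Lemmas 4 and 5]{Me1}: two elements of $\Inj(\Omega)$ are conjugate by a permutation if and only if they are related by $\sim$; we have $d(f)=\C_{\fwd}(f)$; and $d(fg)=d(f)+d(g)$.

\begin{definition}
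A \emph{triple} $(f,g,h)$ consists of three injective endomaps of one nonempty set. It is \emph{equivalent} to $(f',g',h')$ if $f\sim f'$, $g\sim g'$ and $h\sim h'$. It is a \emph{solution} if $fg=h$, \emph{solvable} if it is equivalent to a solution, and \emph{balanced} if it satisfies $(\ref{bal})$. The \emph{sum} of a family of triples is the induced triple on the disjoint union of their sets.
\end{definition}

Thus a triple is solvable exactly when (\ref{eq}) can be solved. Solvable triples are balanced, and sums of solvable triples are solvable.

The \emph{orbits} of a solution are the classes of the equivalence relation generated by the pairs $(\alpha,\alpha f)$ and $(\alpha,\alpha g)$. Each orbit is countable and is a union of cycles of each of the three maps. A solution is the sum of its restrictions to its orbits. We call it \emph{transitive} if it has only one orbit.

\begin{lemma}\label{symm}
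Let $(f,g,h)$ be a solution. If $f$ or $g$ is a permutation, then $(g,f,h)$ is equivalent to a solution with the same orbits. If all three maps are permutations, this holds for every rearrangement of $(f,g,h)$.
\end{lemma}

\begin{proof}
In the first case $gf$ equals $f^{-1}hf$ or $ghg^{-1}$, so we may use $(g,f,gf)$. In the second case we also have the solution $(h,g^{-1},f)$, and $g^{-1}\sim g$. These two interchanges generate all rearrangements.
\end{proof}

\begin{definition}
For infinite $\Omega$ and $f\in\Inj(\Omega)$, let $\lambda(f)\in\{1,2,\dots,\infty\}$ be the supremum of the integers $n$ such that infinitely many points lie in cycles of $f$ of size at least $n$. The \emph{signature} of $(f,g,h)$ is $(\lambda(f),\lambda(g),\lambda(h))$. A signature $(p,q,r)$ is \emph{admissible} if
$$\frac1p+\frac1q+\frac1r\le 1$$
and it is not a rearrangement of $(1,\infty,\infty)$ or $(2,2,\infty)$. Here $1/\infty=0$.
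\end{definition}

We have $\lambda(f)=1$ exactly when $f$ has finite support, and $\lambda(f)=\infty$ exactly when $f$ has an infinite cycle or arbitrarily long finite cycles. If $\lambda(f)=p<\infty$, then $f$ is a permutation with infinitely many $p$-cycles and finitely many longer cycles. In increasing order, the inadmissible signatures are
\begin{equation}\label{list}
(1,q,r),\qquad (2,2,r),\qquad (2,3,3),\qquad (2,3,4),\qquad (2,3,5),
\end{equation}
where $q$ and $r$ may be infinite. Decreasing an entry of an inadmissible signature leaves it inadmissible.

\section{Three composition theorems}

Here is our main result.

\begin{theorem}\label{main}
A triple with admissible signature on a countably infinite set is solvable if and only if it is balanced. On the other hand, every inadmissible signature is the signature of an unsolvable triple of permutations of such a set.
\end{theorem}

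Triples of permutations are always balanced, so the range of signatures is optimal. The theorems of Mesyan and Droste concern certain triples of signature $(\infty,\infty,r)$ with $r\ge2$. Neither is used in our proof.

It is remarked in \cite[Section 3]{Me1} that the product of two classes usually contains every map allowed by (\ref{bal}). Outside $\Sym(\Omega)$ we can now say exactly when this happens.

\begin{corollary}
Let $\Omega$ be countably infinite, and let $f,g\in\Inj(\Omega)$ not both be permutations. Then every balanced triple $(f,g,h)$ is solvable if and only if $f$ and $g$ both have infinite support.
\end{corollary}

\begin{proof}
In such a triple, $h$ and one of $f,g$ have forward cycles. If both supports are infinite, the signature is therefore admissible. If, say, $g$ has finite support, then a map $h$ satisfying (\ref{eq}) has infinitely many fixed points if and only if $f$ does. Condition (\ref{bal}) imposes no such restriction.
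\end{proof}

For inadmissible signatures, new numerical conditions appear. If $k$ has finite support, let $\ell(k)$ be the sum of $|\Gamma|-1$ over the cycles $\Gamma$ of $k$.

\begin{definition}
A balanced triple on a countably infinite set is \emph{elementary} if there are integers $e\ge1$, $N\ge0$ and $\eps\ge0$, with $\eps$ even if $e=1$, such that one of the following holds.
\begin{enumerate}
\item[\rm(I)] One of the maps, $k$, has finite support. The other two have exactly $e$ infinite cycles each and $N$ finite cycles altogether, and $\ell(k)=N+\eps$.
\item[\rm(II)] Two of the maps have only finite cycles, all but finitely many of length $2$. The third has exactly $e$ infinite cycles and $N$ finite cycles, and
$$\sum_\Gamma(|\Gamma|-2)=e-2+2(N+\eps),$$
where $\Gamma$ runs over the cycles of each of the first two maps.
\end{enumerate}
\end{definition}

\begin{theorem}\label{rest}
A triple with inadmissible signature on a countably infinite set is solvable if and only if it is equivalent to a sum of triples, each of which is elementary or is a solution on a finite set.
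\end{theorem}

Unless $\mathrm{P}=\mathrm{NP}$, the reference to finite solutions cannot be replaced by an efficiently checkable condition.

\begin{proposition}\label{np}
Deciding solvability is NP-hard already for triples in which $g$ has finite support and each of $f,h$ consists of one forward cycle and finitely many finite cycles. This holds with all cycle lengths written in unary.
\end{proposition}

Now let $\Omega$ be any infinite set and $f\in\Inj(\Omega)$. Let $f^\circ$ be an injective endomap of $\N$ with $\C_t(f^\circ)=\min(\C_t(f),\aleph_0)$ for all $t$. Then $\lambda(f^\circ)=\lambda(f)$. For an infinite cardinal $\kappa<|\Omega|$, put
$$T_\kappa(f)=\{t:\C_t(f)>\kappa\}.$$
This set is nonempty, as cycles are countable and there are countably many types.

\begin{definition}
Three nonempty sets of types are \emph{exceptional} if, in some order, they are
\begin{enumerate}
\item[\rm(E1)] $(\{1\},B,C)$ with $B\ne C$; or
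\item[\rm(E2)] $(\{2\},\{1,2\},C)$ with $C$ a set of odd integers; or
\item[\rm(E3)] $(\{2\},\{3\},\{1,3\})$, $(\{1,2\},\{3\},\{1,3\})$ or $(\{2\},\{3\},\{1,2,3\})$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{unc}
A triple $(f,g,h)$ on an infinite set $\Omega$ is solvable if and only if
\begin{enumerate}
\item[\rm(i)] it is balanced;
\item[\rm(ii)] $(T_\kappa(f),T_\kappa(g),T_\kappa(h))$ is not exceptional for any infinite $\kappa<|\Omega|$; and
\item[\rm(iii)] $(f^\circ,g^\circ,h^\circ)$ is solvable.
\end{enumerate}
\end{theorem}

If $(f,g,h)$ is balanced, then so is $(f^\circ,g^\circ,h^\circ)$. Theorem~\ref{main} therefore gives the following.

\begin{corollary}
On any infinite set, a triple with admissible signature is solvable if and only if {\rm(i)} and {\rm(ii)} hold. The same criterion is valid whenever $f$ and $g$ have infinite support and $h$ is not surjective.
\end{corollary}

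By comparison, \cite[Corollary 13]{Me1} assumes that the three supports have the same size, and that the infinite cycles of each of $f$ and $g$ cover a set of that size.

\section{The plan}

The positive part of Theorem~\ref{main} has two cases. If some entry of the signature is infinite, we build a conjugating permutation by finite approximations (Section~\ref{long}). If all entries are finite, we add together branched covers of the sphere obtained from triangle tessellations (Section~\ref{bounded}). Sections~\ref{finsupp} and~\ref{invol} deal with the two kinds of elementary triples, and Section~\ref{sets} with exceptional sets of types. The three theorems are assembled in Section~\ref{end}.

\section{Long cycles}\label{long}

This section proves the following.

\begin{proposition}\label{longprop}
Let $(f,g,h)$ be a balanced triple on a countably infinite set $\Omega$. Suppose that $\lambda(h)=\infty$, and that $\lambda(f)$ and $\lambda(g)$ are at least $2$ and not both equal to $2$. Then the triple is solvable.
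\end{proposition}

Let $Z=X\cup Y$ be the union of two disjoint copies of $\Omega$, called its \emph{sides}. Let $s\in\Inj(Z)$ act as $f$ on $X$ and as $g$ on $Y$, and put $I=Z\setminus Zs$. By (\ref{bal}) we can fix a bijection $i\mapsto\Phi_i$ from $I$ onto the set of forward cycles of $h$.

A \emph{matching} $M$ is a set of disjoint pairs, each with one point on each side. It defines a directed graph $D(M)$ on $Z$, with an arrow $z\to w$ whenever $\{zs,w\}\in M$. Every arrow changes sides, and all in-degrees and out-degrees are at most $1$.

If every point is matched, then $M$ defines a bijection $a:X\to Y$, which we regard as an element of $\Sym(\Omega)$. Two consecutive arrows lead from $x\in X$ to $xfaga^{-1}$. Hence the components of $D(M)$ correspond to the cycles of $faga^{-1}$. Circuits with $2n$ vertices give $n$-cycles, infinite paths with a first vertex give forward cycles, and two-way infinite paths give open cycles. We shall choose $M$ so that $faga^{-1}\sim h$.

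If $M$ is finite, the components are circuits and finite paths, where an isolated vertex counts as a path. A vertex $z$ is the last vertex of a path exactly when $zs$ is unmatched. A vertex is the first vertex of a path exactly when it is unmatched or is matched with some $i\in I$. In the latter case the path is \emph{rooted at $i$}, and no enlargement of $M$ adds an arrow into its first vertex. Adding a pair $\{u,v\}$ to $M$ adds the arrow $us^{-1}\to v$ if $u\notin I$, the arrow $vs^{-1}\to u$ if $v\notin I$, and nothing else.

An \emph{approximation} is a finite matching, together with a labelling of finitely many components by distinct cycles of $h$, such that
\begin{enumerate}
\item[(a)] every circuit, with $2n$ vertices say, is labelled by an $n$-cycle;
\item[(b)] every rooted path is labelled by $\Phi_i$, where $i$ is its root;
\item[(c)] any other labelled path has an open cycle as its label.
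\end{enumerate}
An \emph{extension} of an approximation is an approximation whose matching contains the old one, and in which each old labelled component lies in a component with the same label.

Call $t\in Z$ \emph{usable} if $t\in Zs^2$ and $ts\ne t$. Then the set $V_t=\{ts^{-1},t,ts\}$ is disjoint from $I$. Call a usable point $t$ \emph{wide} if $ts\ne ts^{-1}$. By hypothesis, each side has infinitely many usable points, and at least one side has infinitely many wide points.

To choose \emph{fresh} points will mean to choose finitely many usable points $t$ whose sets $V_t$ are pairwise disjoint and consist of unmatched, unlabelled, isolated vertices. These sets must also avoid the finitely many points already under discussion, and their images and preimages under $s$. Only finitely many points are excluded at each choice. So fresh points can be chosen on prescribed sides, and if both sides occur, then one of the points can be taken wide. We refer to the elements of the sets $V_t$ as \emph{new vertices}.

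\begin{lemma}\label{match}
Every approximation has an extension in which a given point $u$ is matched.
\end{lemma}

\begin{proof}
If $u$ is unmatched, add $\{u,t\}$, where $t$ is fresh and on the other side. The path beginning at $u$ acquires the unmatched first vertex $ts^{-1}$, so it remains unrooted. If $u\notin I$, the path ending at $us^{-1}$ acquires the last vertex $t$. If $u\in I$, then $\{t\}$ becomes a path rooted at $u$, and we give it the previously unused label $\Phi_u$. Nothing else changes.
\end{proof}

\begin{lemma}\label{use}
Every approximation has an extension in which a given cycle $\Gamma$ of $h$ is a label.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ is not yet a label. If $\Gamma=\Phi_i$, apply Lemma~\ref{match} to $i$. If $\Gamma$ is open, use it to label a fresh point.

If $|\Gamma|=n$, choose fresh points $t_j$, for $j\in\Z/2n\Z$, on alternating sides and with one of them wide. Add the pairs $\{t_js,t_{j+1}\}$. The arrows $t_j\to t_{j+1}$ form a circuit, which we label $\Gamma$. The other added arrows are $t_{j+1}s^{-1}\to t_js$. Such an arrow is followed by $t_js^{-1}\to t_{j-1}s$ if $t_j$ is not wide, and by no arrow otherwise. Since some $t_j$ is wide, these arrows form only paths of new vertices, and those paths are unrooted.
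\end{proof}

\begin{lemma}\label{cover}
Every approximation has an extension in which a given point lies on a labelled component.
\end{lemma}

\begin{proof}
If $h$ has an infinite cycle, first use Lemma~\ref{use} to make it the label of a path $P$. Let $Q$ be the component of the given point. We may assume that $Q$ is unlabelled, and hence is an unrooted path. If $h$ has no infinite cycle, put $P=Q$. We shall connect the last vertex $z$ of $P$ to the first vertex $w$ of $Q$. We keep the names $P,Q,z,w$ as the paths grow.

First we arrange that $w\notin I$ and $w\ne zs$. Match $w$ with a fresh point $t$ as in Lemma~\ref{match}. The first vertex of $Q$ becomes $ts^{-1}\notin I$. If $w\ne zs$ held before, then $z$ does not change, and the inequality persists by freshness. If $w=zs$ held before, then the last vertex of $P$ becomes $t$, so the inequality now holds provided that $t$ is wide. Perform this operation twice in succession. The two fresh points lie on opposite sides, so one of them can be taken wide. This gives the required arrangement.

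Next choose $m\ge2$, odd if $z$ and $w$ are on the same side and even otherwise. If $P=Q$, we choose $m$ more carefully. In that case $h$ has arbitrarily long finite cycles, so there is an $n$-cycle $\Gamma$, not yet a label, with $2n\ge|Q|+2$. We take $m=2n-|Q|$, which has the required parity.

Put $t_0=z$ and $t_{m+1}=w$. Choose fresh $t_1,\dots,t_m$, one of them wide, so that $t_0,\dots,t_{m+1}$ alternate sides. Add the pairs
$$\{t_js,t_{j+1}\}\qquad(0\le j\le m).$$
The points involved are distinct, unmatched and outside $I$. Thus we obtain a matching, and no root is created. The added arrows form the path $z\to t_1\to\dots\to t_m\to w$, together with
$$ws^{-1}\to t_ms,\quad t_ms^{-1}\to t_{m-1}s,\quad\dots,\quad t_1s^{-1}\to zs.$$
This second chain is broken at each wide $t_j$. So it only appends new vertices to the path ending at $ws^{-1}$, prepends other new vertices to the path beginning at $zs$, and possibly forms further paths of new vertices. It creates no circuit and no connection between old paths.

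If $P\ne Q$, the two have been joined into one path. It is rooted exactly when $P$ was, and it keeps the label of $P$. If $P=Q$, we have made a circuit with $2n$ vertices, which we label $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{longprop}]
Start with the empty approximation. There are countably many points of $Z$ and cycles of $h$. The three lemmas therefore give a sequence of extensions in which each point is eventually matched and on a labelled component, and each cycle of $h$ is eventually a label. Let $M$ be the union of the matchings.

Any two vertices in one component of $D(M)$ lie in one labelled component at some finite stage. Hence the labels give a bijection from the components of $D(M)$ onto the cycles of $h$. A component is a circuit exactly when it is one at a finite stage, and then its label has the correct length by (a). It has a first vertex exactly when it contains a rooted path at a finite stage, that is, when its label is a forward cycle. The remaining components are two-way infinite paths and have open labels. Thus $faga^{-1}\sim h$.
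\end{proof}

\section{Bounded cycles}\label{bounded}

We use the classical monodromy correspondence (see \cite[Chapter 1]{LZ}). Fix points $b_1,b_2,b_3$ on the sphere $S^2$. A \emph{branched cover} is a map from a surface to $S^2$ that is a covering away from these points, and for which each component over a small disc about $b_j$ is a disc mapped like $w\mapsto w^n$ for some $n$. The degree of the covering may be infinite.

Monodromy on a fibre gives a solution consisting of permutations. The cycles of its $j$th entry correspond to the points over $b_j$, and their lengths are the local degrees. Conversely, a solution with only finite cycles defines a covering of $S^2\setminus\{b_1,b_2,b_3\}$, and filling in the punctures gives a branched cover. The surface is connected exactly when the solution is transitive.

\begin{lemma}\label{cone}
Let $p_1,p_2,p_3\ge2$ and $n\ge1$ be integers, and let $i\in\{1,2,3\}$. In each of the following cases there is a solution on a countable set in which the indicated cycles have length $n$, while all other cycles of the $j$th entry have length $p_j$, for $j=1,2,3$.
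\begin{enumerate}
\item[\rm(1)] If $\sum 1/p_j\le1$: one cycle of the $i$th entry.
\item[\rm(2)] If $(p_1,p_2,p_3)$ is $(2,3,4)$ or $(2,3,5)$, or if it is $(2,3,3)$ and $i=1$: two cycles of the $i$th entry.
\item[\rm(3)] If it is $(2,3,3)$ and $i\neq1$: one cycle of the second entry and one of the third.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the sphere, the Euclidean plane or the hyperbolic plane, tessellated by reflections of a triangle with angles $\pi/p_j$. Let $G$ be the orientation-preserving subgroup of the reflection group. Then $U\to U/G=S^2$ is a branched cover with local degree $p_j$ at every point over $b_j$.

Choose $v$ over $b_i$. Its stabilizer $G_v$ is a group of rotations of order $p_i$. In case (1) it acts freely away from $v$, and we identify $U/G_v$ topologically with $\mathbb{C}$, sending $v$ to $0$. The branched cover $U/G_v\to S^2$ has local degree $1$ at $0$, and local degree $p_j$ at every other point over $b_j$. Precede it by $w\mapsto w^n$ and take the monodromy.

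In the other cases $U$ is a sphere. The antipode of $v$ also has stabilizer $G_v$, and $G_v$ acts freely away from these two points. Identify $U/G_v$ with $\mathbb{C}\cup\{\infty\}$, sending them to $0$ and $\infty$. The same construction gives local degree $n$ at both. It remains to locate the antipode. The three special fibres are the edge midpoints, vertices and face centres of a tetrahedron, cube or dodecahedron. The antipodal map preserves each fibre, except that it interchanges the vertices and face centres of the tetrahedron.
\end{proof}

\begin{proposition}\label{suff}
A balanced triple with admissible signature on a countably infinite set is solvable.
\end{proposition}

\begin{proof}
If $\lambda(h)=\infty$, apply Proposition~\ref{longprop}. Otherwise $h$ is a permutation, and by (\ref{bal}) so are $f$ and $g$. If $\lambda(f)$ or $\lambda(g)$ is infinite, rearrange by Lemma~\ref{symm} and apply Proposition~\ref{longprop} again.

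Suppose that the signature $(p_1,p_2,p_3)$ has finite entries. For each $i$, and each cycle of the $i$th map whose length $n$ differs from $p_i$, take one copy of the solution in Lemma~\ref{cone}(1). Take also $\aleph_0$ copies of that solution with $n=p_i$. Since the $i$th map has $\aleph_0$ cycles of length $p_i$, the sum of these solutions is equivalent to the given triple.
\end{proof}

The next lemma is an instance of the Bonnet--Myers argument.

\begin{lemma}\label{myers}
No transitive solution on an infinite set has signature $(2,3,r)$ with $3\le r\le5$.
\end{lemma}

\begin{proof}
Give $S^2$ the metric of a doubled spherical triangle with angles $\pi/2,\pi/3,\pi/r$ at $b_1,b_2,b_3$. Pull it back to the branched cover of such a solution. The result is a connected surface made of infinitely many congruent spherical triangles, with finitely many at each vertex. It is locally compact and noncompact. Having only one shape of cell, it is a complete geodesic space \cite[Chapter I.7]{BH}. By the Hopf--Rinow and Arzel\`a--Ascoli theorems it contains an isometric copy of $[0,\infty)$.

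An $n$-cycle of $f$, $g$ or $h$ gives a vertex of total angle $2\pi n/2$, $2\pi n/3$ or $2\pi n/r$, respectively. Only finitely many of these angles exceed $2\pi$, so a tail of our ray avoids those vertices. A shortest path cannot pass through a vertex of angle less than $2\pi$. Hence a tail lies in the part of the surface that is locally isometric to the unit sphere. A geodesic there has a conjugate point at distance $\pi$, and is not minimizing beyond it. This is a contradiction.
\end{proof}

\section{Finite support}\label{finsupp}

Passing from an injection $u$ to $u\cdot(\alpha\ \beta)$ redirects the arrow into $\alpha$, if there is one, to $\beta$, and vice versa. The effects on cycles are familiar, and are used in a similar way in \cite{Me2}.
\begin{itemize}
\item If $\alpha,\beta$ lie in one cycle, a finite cycle splits off. If the original cycle was infinite, the remainder has the same type.
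\item If they lie in different cycles, not both infinite, the cycles merge. If one was infinite, the result has its type.
\item If they lie in different infinite cycles, these exchange tails, and no number $\C_t$ changes.
\end{itemize}

\begin{lemma}\label{count}
Let $(f,g,h)$ be a solution in which $g$ has finite support and $f$ has $a<\infty$ finite cycles. Then $f$ and $h$ have equally many infinite cycles. If $h$ has $b$ finite cycles and there are $c$ finite orbits, then
$$a+b\le\ell(g)+2c.$$
If $f$ has exactly one infinite cycle, then $a+b\equiv\ell(g)\pmod 2$.
\end{lemma}

\begin{proof}
Write $g=\tau_1\cdots\tau_\ell$ with $\ell=\ell(g)$, each $\tau_j$ being a transposition of two points in one cycle of $g$. The first and last assertions follow from the list above.

Let $b_j$ count the finite cycles of $f\tau_1\cdots\tau_j$. Let $c_j$ count the finite classes of the equivalence relation generated by $f,\tau_1,\dots,\tau_j$. Then $b_0=c_0=a$, $b_\ell=b$ and $c_\ell=c$. If $c_j=c_{j-1}$, we have $b_j\le b_{j-1}+1$. Otherwise $c_j=c_{j-1}-1$, and $\tau_j$ joins a finite class to another class. It then merges a finite cycle with another cycle, so $b_j=b_{j-1}-1$. In both cases $b_j-2c_j$ increases by at most $1$. Hence $b-2c\le-a+\ell$.
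\end{proof}

\begin{lemma}\label{kindI}
A transitive solution on an infinite set, one of whose maps has finite support, is elementary of kind {\rm(I)}. Every elementary triple of kind {\rm(I)} is solvable.
\end{lemma}

\begin{proof}
If $h$ has finite support, then (\ref{bal}) shows that all three maps are permutations. So by Lemma~\ref{symm} we may assume in both statements that $g$ has finite support.

In a transitive solution, either $f$ has a single cycle or every cycle of $f$ meets the support of $g$. Thus $f$ has finitely many cycles, and at least one of them is infinite. Lemma~\ref{count}, with $c=0$, proves the first statement.

For the second, $f$ and $h$ have equally many forward cycles by (\ref{bal}), and hence equally many open cycles. Starting from $g'=1$, we multiply $g'$ on the right by $\ell(g)$ transpositions, and follow the product $u=fg'$. Call a point \emph{unused} if it has occurred in none of the transpositions so far. We maintain a point $\alpha$, the \emph{pivot}, on an infinite cycle of $u$, such that $\alpha u^j$ is unused for all $j\ge1$. Each transposition is $(\alpha\ \beta)$ for an unused $\beta\ne\alpha$, so it adds $\beta$ to the cycle of $g'$ through the pivot. Three moves are available, and each preserves the condition on the pivot.
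\begin{enumerate}
\item[(1)] Take $\beta$ on a finite cycle of $u$. That cycle is absorbed, and the pivot remains $\alpha$.
\item[(2)] Take $\beta=\alpha u^n$. The $n$-cycle $\{\alpha,\dots,\alpha u^{n-1}\}$ splits off, and the pivot becomes $\beta$.
\item[(3)] If $e\ge2$, take $\beta$ on another infinite cycle. No number $\C_t(u)$ changes, and the pivot remains $\alpha$.
\end{enumerate}
First absorb the finite cycles of $f$ by (1), and then create those of $h$ by (2). This takes $N$ moves. Next, $\lfloor\eps/2\rfloor$ times, create a $2$-cycle and absorb it through its unused point. If $\eps$ is odd, finish with (3). After these $\ell(g)$ moves, $u\sim h$.

Between moves we may replace the pivot $\alpha$ by $\alpha u$. This point is fixed by $g'$, so doing so starts a new cycle of $g'$. Let the nontrivial cycles of $g$ have lengths $n_1,n_2,\dots$. Make this replacement after $n_1-1$ moves, again after $n_2-1$ further moves, and so on. Then $g'\sim g$.
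\end{proof}

\begin{proof}[Proof of Proposition~\ref{np}]
An instance of 3-\textsc{Partition} consists of positive integers $B,n_1,\dots,n_{3m}$ with $\sum n_j=mB$ and $B/4<n_j<B/2$. It asks whether the $n_j$ can be split into $m$ groups of sum $B$, necessarily with three members each. This problem is NP-complete even for unary input \cite{GJ}.

Let $f$ have one forward cycle and finite cycles of lengths $n_1,\dots,n_{3m}$. Let $h$ have one forward cycle and $m$ cycles of length $B$, and let $g$ be a product of $m$ disjoint $3$-cycles. Given a splitting, merge the three cycles in each group by a $3$-cycle. This solves the triple.

Conversely, in a solution Lemma~\ref{count} gives $4m\le2m+2c$, so there are at least $m$ finite orbits. Each is a union of finite cycles of $h$. Hence there are exactly $m$, each of size $B$. They are also unions of finite cycles of $f$, and so give a splitting.
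\end{proof}

\section{Almost involutions}\label{invol}

Two permutations $f,g$ of $\Omega$ with only finite cycles define a bipartite graph with edge set $\Omega$. Its black vertices are the cycles of $f$, its white vertices are the cycles of $g$, and the permutations order the edges at each vertex cyclically. Every locally finite bipartite graph without isolated vertices, equipped with such orders, arises in this way. This is the standard language of \cite[Chapter 1]{LZ}; planar graphs were applied to infinite symmetric groups in \cite{Mo2}.

A \emph{face} is a walk that leaves each vertex by the edge following the one on which it arrived. The faces traverse every edge once in each direction. Closed faces of length $2n$ correspond to $n$-cycles of $fg$, and two-way infinite faces to open cycles. For a finite connected graph, Euler's formula says that the number of vertices, minus the number of edges, plus the number of faces, is $2-2\gamma$ for some integer $\gamma\ge0$.

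A \emph{ray} is a one-way infinite path. A finite connected graph with $e$ rays attached has finitely many finite faces and exactly $e$ infinite ones. Indeed, each infinite face arrives from infinity along a ray, and exactly one face arrives along each ray.

\begin{lemma}\label{kindII}
A transitive solution on an infinite set, two of whose maps have $\lambda=2$, is elementary of kind {\rm(II)}. Every elementary triple of kind {\rm(II)} is solvable.
\end{lemma}

\begin{proof}
In both statements all three maps are permutations, by (\ref{bal}). We may therefore assume that the two maps in question are $f$ and $g$.

The graph of the given transitive solution is infinite, connected and locally finite, with finitely many vertices of degree greater than $2$. It therefore consists of a finite connected graph with $e$ rays attached, where $1\le e<\infty$. Let $N$ be the number of finite faces, and let $\sigma=\sum_v(\deg v-2)$. Cut each ray down to its first edge. The $e$ infinite faces are thereby joined into $b$ closed faces, where $1\le b\le e$. The sum of $\deg v-2$ over the resulting graph is $\sigma-e$, so Euler's formula gives
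$$-\frac{\sigma-e}{2}+N+b=2-2\gamma.$$
Thus $\sigma=e-2+2(N+\eps)$ with $\eps=b-1+2\gamma$. This number is nonnegative, and it is even if $e=1$.

Conversely, take an elementary triple of kind (II). Let $d_1,\dots,d_k$ list the lengths other than $2$ of the cycles of $f$ and $g$, and put $\sigma=\sum(d_j-2)$. If $k=0$, then $e=2$ and $N=0$, and a two-way infinite path gives a solution. Assume that $k\ge1$.

There are integers $t_j\equiv d_j\pmod2$ with $1\le t_j\le d_j$ and $\sum(t_j-2)=e-2$. To see this, let $o$ be the number of odd $d_j$. The possible sums are all the integers from $-o$ to $\sigma$ that are congruent to $\sigma$ modulo $2$. We have $e-2\equiv\sigma\equiv o$ and $e-2\le\sigma$. Also $e-2\ge-o$, since $o$ is odd when $e=1$.

The positive integers $t_1,\dots,t_k,1,\dots,1$, with $e$ ones appended, have sum $2(k+e)-2$. So they are the degrees of a tree. Call its first $k$ vertices $v_1,\dots,v_k$, and prolong the edges to the other $e$ leaves into rays. Attach $d_j-t_j$ further rays at $v_j$, consecutively in the cyclic order. These further rays form $N+\eps$ pairs, each pair consecutive at one vertex. Colour $v_j$ black or white according as $d_j$ comes from $f$ or $g$. Subdivide edges where necessary, and extend the colouring so that the tree is bipartite.

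A finite tree has only one face. Hence our tree has no finite face, and its rays can be numbered cyclically so that
\begin{quote}
$(*)$ the face $F_j$ arriving along the ray $\rho_j$ leaves along $\rho_{j+1}$.
\end{quote}
To \emph{splice} two rays is to replace them by a finite path between their initial vertices, respecting the colours and the cyclic orders. A face that left along one of the two rays then continues as the face that arrived along the other.

For each finite cycle of $h$, of length $n$ say, splice one of the consecutive pairs into a closed path with $2n$ edges. This creates exactly one finite face, of length $2n$, and preserves $(*)$ for the remaining rays. Now $e+2\eps$ rays remain.

If at least five rays remain, splicing $\rho_1$ with $\rho_3$ and $\rho_2$ with $\rho_4$ joins $F_0,F_3,F_2,F_1,F_4$, in that order, into one infinite face. It creates no finite face and preserves $(*)$. Do this $\lfloor\eps/2\rfloor$ times. If $\eps$ is odd, then $e+2\ge4$ rays remain, and we splice only $\rho_1$ with $\rho_3$. This joins $F_0$ to $F_3$ and $F_2$ to $F_1$, and again creates no finite face.

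The final graph has $e$ rays and the prescribed finite faces. Besides the $v_j$, it has infinitely many vertices of each colour, all of degree $2$. It gives the required solution.
\end{proof}

\section{Sets of types}\label{sets}

The \emph{type sets} of a triple are the three sets of types that occur in its entries. For permutations, the next proposition amounts to multiplying classes in the symmetric group on $\aleph_1$ points modulo the permutations of countable support. That case is due to Moran \cite{Mo3}. We give a proof that also covers forward cycles.

\begin{proposition}\label{typesets}
The type sets of a solution are never exceptional. Conversely, suppose that the nonempty sets of types $(A,B,C)$ are not exceptional, and that $\fwd\in C$ if and only if $\fwd\in A\cup B$. Then they are the type sets of a solution on a countable set.
\end{proposition}

\begin{proof}
If one map in a solution is the identity, the other two are equal or mutually inverse. This excludes (E1). In (E2) and (E3) the maps are permutations, so we may assume that the sets occur in the order displayed.

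For (E2), let $\alpha$ be fixed by $g$, and let its cycle under $h$ have length $2j+1$. Then $\alpha h^{2j}f=\alpha$. Since $fhf=h^{-1}$, we have $h^{2j}f=h^jfh^{-j}$. So $f$ fixes $\alpha h^j$, a contradiction.

For (E3), let $\alpha$ be fixed by $h$, and put $\beta=\alpha f$ and $\gamma=\alpha g$. Then $(\beta\ \alpha\ \gamma)$ is a $3$-cycle of $g$, and $\beta h=\gamma$. If $\gamma f=\gamma$, then $\gamma h=\beta$. Thus $f$ has a fixed point and $h$ has a $2$-cycle, which is true of no case in (E3). Otherwise $\delta=\gamma f$ lies outside $\{\alpha,\beta,\gamma\}$, and $h$ acts by $\delta\mapsto\beta\mapsto\gamma\mapsto\delta g\ne\delta$. So $h$ has a cycle with more than three points, again a contradiction.

We turn to the converse. If one set is $\{1\}$, the other two are equal, and a solution of the form $(1,u,u)$, $(u,1,u)$ or $(u,u^{-1},1)$ will do. Otherwise consider the triple having $\aleph_0$ cycles of each prescribed type. It is balanced, so Proposition~\ref{suff} applies if its signature is admissible. If not, at most one entry of the signature is infinite, so $\fwd$ does not occur. By Lemma~\ref{symm} we may assume that the signature is $(2,2,r)$ or $(2,3,r)$, as in (\ref{list}).

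It suffices to realize each element of $A$, $B$ or $C$ in the corresponding entry of a countable solution whose type sets are contained in $A,B,C$. We then take the sum. For $(2,3,4)$ and $(2,3,5)$ this is Lemma~\ref{cone}(2). For the other signatures we also use two families of graphs. A circuit with $2n$ edges has type sets $(\{2\},\{2\},\{n\})$. A path with $n$ edges has a single face, giving an $n$-cycle, and its ends give fixed points of $f$ or $g$ according to their colours. For the type $\opn$, use a two-way infinite path and a ray, respectively.

Consider $(2,2,r)$. Circuits realize $2\in A$, $2\in B$ and all of $C$. If $1\in A\cap B$, realize $1\in A$ by a path or ray with a black end, whose face has a type in $C$. If $1\in A$ and $B=\{2\}$, then $C$ contains an even integer or $\opn$, since (E2) is excluded. The path or ray of that type with a black end has no white end, as required. The element $1\in B$ is treated symmetrically.

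Finally, consider $(2,3,3)$. Lemma~\ref{cone}(2) realizes all of $A$ and, with $n=2$, the elements $3\in B$ and $3\in C$. A circuit with six edges realizes $2\in B$. Suppose that $1\in B$. If $1\in C$, use Lemma~\ref{cone}(3) with $n=1$. If $2\in C$, use $(\tau,1,\tau)$, where $\tau$ is the transposition of a two-point set. Otherwise $C=\{3\}$, and the exclusion of (E3) gives $1\in A$ and $2\in B$. Then use a path with three edges. The elements of $C$ are treated symmetrically.
\end{proof}

\section{Proofs of the theorems}\label{end}

\begin{proof}[Proof of Theorem~\ref{main}]
Solvable triples are balanced, so Proposition~\ref{suff} gives the first assertion. For the second, Lemma~\ref{symm} reduces us to the signatures in (\ref{list}).

For $(1,q,r)$, take $f=1$, and take nonconjugate permutations $g,h$ with $\lambda(g)=q$ and $\lambda(h)=r$.

For $(2,2,r)$ with $r\ge2$, let $f$ and $g$ have only $2$-cycles, and let $h$ be a permutation with $\lambda(h)=r$ and exactly one fixed point. In an equivalent solution, if $h$ fixes $\alpha$, then it also fixes $\alpha f=\alpha g\ne\alpha$. So the triple is unsolvable.

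For $(2,3,r)$ with $r=3,4,5$, let $f$ have only $2$-cycles and $g$ only $3$-cycles. Let $h$ have one fixed point and otherwise only $r$-cycles. In an equivalent solution we have $f^2=g^3=(fg)^r=1$. These relations define a group of order $12$, $24$ or $60$, respectively. The size $n$ of the orbit of the fixed point divides that order, and satisfies $6\mid n$ and $n\equiv1\pmod r$. This forces $r=5$ and $n=6$. But on such an orbit $f$ is odd, while $g$ and $h$ are even, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rest}]
Elementary triples are solvable by Lemmas~\ref{kindI} and~\ref{kindII}, so the condition is sufficient. Conversely, write a solution with inadmissible signature as the sum of its restrictions to its orbits. Restriction to an infinite orbit cannot increase any entry of the signature. So that restriction has, up to order, a signature in (\ref{list}). Lemmas~\ref{symm} and~\ref{myers} exclude the last three possibilities. In the first two, the restriction is elementary by Lemma~\ref{kindI} or Lemma~\ref{kindII}.
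\end{proof}

\begin{proof}[Proof of Theorem~\ref{unc}]
Let $(f,g,h)$ be a solution. Then (i) holds. Fix an infinite $\kappa<|\Omega|$. Delete every orbit containing a cycle of one of the three maps whose type occurs at most $\kappa$ times in that map. This removes at most $\kappa$ points. What remains is a solution with type sets $T_\kappa(f),T_\kappa(g),T_\kappa(h)$, so Proposition~\ref{typesets} gives (ii).

Next, for each map and each type, select all its cycles of that type if there are countably many, and $\aleph_0$ of them otherwise. The orbits containing the selected cycles have a countable union. The restriction to that union is a solution equivalent to $(f^\circ,g^\circ,h^\circ)$. This gives (iii).

Conversely, assume (i)--(iii), and let $\kappa<|\Omega|$ be infinite. By (i), $\fwd\in T_\kappa(h)$ if and only if $\fwd\in T_\kappa(f)\cup T_\kappa(g)$. By (ii) and Proposition~\ref{typesets}, there is a solution $S_\kappa$ on a countable set with type sets $T_\kappa(f),T_\kappa(g),T_\kappa(h)$. Let $(f',g',h')$ be the sum of one solution equivalent to $(f^\circ,g^\circ,h^\circ)$ and $\kappa^+$ copies of $S_\kappa$ for every such $\kappa$.

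If $\C_t(f)\le\aleph_0$, no $S_\kappa$ contributes to $\C_t(f')$, and so $\C_t(f')=\C_t(f)$. Otherwise
$$\C_t(f')=\aleph_0+\sum_{\aleph_0\le\kappa<\C_t(f)}\kappa^+=\C_t(f).$$
Hence $f'\sim f$. In the same way $g'\sim g$ and $h'\sim h$, so $(f,g,h)$ is solvable.
\end{proof}

\end{document}
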